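\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\prm}{\mathcal{P}}
\newcommand{\ov}{\overline}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A short proof of the modular absolute bound\\
for primitive association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hanaki and Ponomarenko bounded the order of a primitive association scheme
in terms of the least rank of a non-constant matrix in its adjacency algebra
over a finite field. We derive their theorem directly from the definition of
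the intersection numbers, without passing to the complex field. The same
argument shows that their second bound, in terms of multiplicities, holds
for every prime, whether or not it divides the Frame number.
\end{abstract}

\section{Introduction}
Let $FS\subset\Mat_X(F)$ be the adjacency algebra of an association scheme
$(X,S)$ over a field $F$ (the definitions are collected in the Appendix).
It contains the all-one matrix $J$, and we are interested in how small the
rank of its other elements can be, that is, in the number
$$
\rk_{\min}(F,S)=\min\{\rk(A):\ A\in FS,\ A\notin FJ\}.
$$

The classical absolute bound \cite{BI84} applies to primitive symmetric
schemes and involves the number $|S|$. Hanaki and Ponomarenko found a
modular counterpart which does not involve $|S|$ and needs neither symmetry
nor commutativity. Our main purpose is to give a simpler proof of their
result \cite[Theorem~1.1]{HP09}, which reads as follows.

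\begin{theorem}\label{main}
For a primitive scheme $(X,S)$ and a prime power $q$, put
$r=\rk_{\min}(\F_q,S)$. If $r>1$, then
$$
|X|\le\frac{q^r-1}{q-1}.
$$
If $r=1$, then the scheme is thin and $|X|$ is a prime less than $q$.
\end{theorem}

The theorem rests on the fact that, for $A\in FS$, equality and
proportionality of the columns of $A$ define unions of basis relations. The
only earlier proof known to us is the one in \cite[Theorem~2.1]{HP09}, where
\cite[Lemma~4.1]{EP97} and \cite[Lemma~1.42]{E05} are named as its
predecessors. It has two stages. Over $\C$, it combines the equality case of
the Cauchy--Schwarz inequality with the closure of $\C S$ under Hermitian
conjugation and Hadamard multiplication. Over any other field, it shows that
the proportionality factors form a cyclic group, and builds a complex model
of $A$ by embedding this group and the entries of $A$ into $\C$ compatibly.

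We replace both stages by the single identity~(\ref{pairs}) below: the set of
pairs of entries standing side by side in columns $x$ and $y$ is determined
by the basis relation containing $(x,y)$. The concluding count of points in
a projective space is that of \cite{HP09}. The resulting proof quotes no
theorem on schemes.
\medskip

The identity also handles columns that differ by a constant vector, and this
lets us strengthen the second theorem of \cite{HP09}. Let $\prm$ be the set
of central primitive idempotents of $\C S$. For $P\in\prm$ write $m_P$ for
its multiplicity and $\Q(P)$ for the number field generated by its entries.

\begin{theorem}\label{second}
Let $(X,S)$ be a primitive scheme, let $P\in\prm$ satisfy $m_P>1$, and let
$p$ be any prime. Then, with $q=p^{|\Q(P):\Q|}$,
\begin{equation}\label{bound}
|X|\le\frac{q^{m_P}-1}{q-1}.
\end{equation}
\end{theorem}

\begin{remark}
The right-hand side of (\ref{bound}) increases with $q$, so $\Q(P)$ may be
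replaced by the compositum $\Q(X,S)$ of all the fields $\Q(P')$,
$P'\in\prm$. Taking a non-principal $P$ of least multiplicity $m_{\min}$, we
obtain \cite[Theorem~1.3]{HP09} without its hypothesis that $p$ does not
divide the Frame number. The semisimplicity criterion \cite{H00} and the
theory of blocks \cite{D73}, both used in \cite{HP09}, are not needed here.
For noncommutative schemes we use instead textbook facts on $p$-adic division
algebras.
\end{remark}

The choice $p=2$ is now always allowed, and it can give equality.

\begin{example}
The schemes of the triangle and of the pentagon are primitive, and their
non-principal idempotents have $m_P=2$. The field $\Q(P)$ is $\Q$ for the
triangle and $\Q(\sqrt5)$ for the pentagon. For $p=2$ the right-hand side of
(\ref{bound}) equals $3$ and $5$ respectively.
\end{example}

The same choice yields a bound for all rational primitive schemes with
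$m_{\min}>1$, with no restriction on the order or the valencies
(cf.~\cite[Corollary~1.5]{HP09}).

\begin{corollary}
A primitive scheme $(X,S)$ with $\Q(X,S)=\Q$ and $m_{\min}>1$ has at most
$2^{m_{\min}}-1$ points.
\end{corollary}

Section~\ref{columns} contains the whole proof of Theorem~\ref{main}.
Section~\ref{reduction} is needed only for Theorem~\ref{second}.

\begin{notation}
For a finite set $X$ and a field $F$, we write $F^X$ for the space of column
vectors and $\Mat_X(F)$ for the algebra of square matrices indexed by~$X$.
The entries of $A\in\Mat_X(F)$ are $A_{x,y}$, and its column with index $y$
is~$Ay$. The all-one vector is $\mathbf 1$, and
$\Delta=\{(x,x):\ x\in X\}$. A permutation of the set $F$ acts on $F^X$
entrywise.
\end{notation}

\section{Columns of matrices in the adjacency algebra}\label{columns}

We begin with a dichotomy for the columns of a matrix in $FS$. In this
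section it is applied to the trivial group and to the multiplicative group
of $F$; in the next one, to the additive group.

\begin{lemma}\label{orbits}
Let $(X,S)$ be a primitive scheme, $A\in FS$, and $G$ a group of permutations
of the field $F$. Then the columns of $A$ lie either in one $G$-orbit or in
$|X|$ different $G$-orbits. If $A\notin FJ$, they are nonzero and pairwise
distinct.
\end{lemma}

\begin{proof}
Write $A=\sum_{s\in S}a_sA_s$, and let $(x,y)\in t\in S$. Given $u,v\in S$, a
point $z$ with $(z,x)\in u$ and $(z,y)\in v$ exists exactly when
$c_{u^*,v}^t>0$. Hence
\begin{equation}\label{pairs}
\{(A_{z,x},A_{z,y}):\ z\in X\}=\{(a_u,a_v):\ u,v\in S,\ c_{u^*,v}^t>0\}.
\end{equation}
For $g\in G$, the equality $Ay=g(Ax)$ says that this set is contained in the
graph of $g$, so its validity depends only on $t$ and $g$. Thus the
equivalence relation ``$Ax$ and $Ay$ lie in the same $G$-orbit'' is a union
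of basis relations. By primitivity it is $X^2$ or $\Delta$, which is the
first assertion.

Let $A\notin FJ$. The columns are not all equal, for otherwise
$A_{x,y}=A_{x,x}=a_\Delta$ for all $x,y$. So they are pairwise distinct by
the first assertion with $G=1$. By (\ref{pairs}) with $t=\Delta$ they all
have the same set of entries, and since $A\ne0$, none of them is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $A\in\F_qS\setminus\F_qJ$ of rank $r$, and apply Lemma~\ref{orbits}
with $G=\F_q^\times$ acting by multiplication. If the columns lie in
different orbits, then they span $|X|\ge2$ different lines in the
$r$-dimensional column space. Therefore $r>1$ and $|X|\le(q^r-1)/(q-1)$.

Otherwise $Ay=\lambda_yw$ for a fixed vector $w\ne0$ and pairwise distinct
$\lambda_y\in\F_q^\times$. Then $r=1$ and $|X|<q$. If $w_z\ne0$, the entries
in row $z$ of $A$ are pairwise distinct. As $A$ is constant on each basis
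relation, all valencies equal~$1$, that is, the scheme is thin.

The last step is standard. The $A_s$ are now permutation matrices, and
$A_uA_v=\sum_tc_{u,v}^tA_t$ has row sums $1$, so it is one of them. Hence they
form a nontrivial finite group. Take a subgroup of prime order $\ell$. The
union of the corresponding basis relations is an equivalence relation with
classes of size $\ell$, and primitivity gives $|X|=\ell$.
\end{proof}

\section{Reduction of matrices in the adjacency algebra}\label{reduction}

Here we derive Theorem~\ref{second}. As in \cite{HP09}, we reduce modulo a
prime, and we obtain a matrix of rank $m_P$ as a diagonal matrix unit. The
difference is that the matrix unit is chosen before the reduction, so nothing
has to be known about the structure of $\F_qS$. Throughout the section
$(X,S)$ is a primitive scheme.

\begin{lemma}\label{local}
Let $L$ be a discretely valued field with residue field $\F_q$. If $LS$
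contains a matrix $A$ of rank $m>1$, then $|X|\le1+q+\dots+q^{m-1}$.
\end{lemma}

\begin{proof}
Let $R$ be the valuation ring and $RS$ the set of matrices in $LS$ with
entries in $R$. A bar denotes reduction modulo the maximal ideal. It maps
$RS$ to $\F_qS$, and it does not increase the rank of any matrix over $R$,
because zero minors remain zero.

After dividing $A$ by an entry of least valuation, we have $A\in RS$ and
$\ov A\ne0$. If $\ov A\notin\F_qJ$, then $\rk_{\min}(\F_q,S)\le m$, and
either case of Theorem~\ref{main} gives the required inequality.

Suppose that $\ov A\in\F_qJ$. Then the common diagonal entry of $A$ is a
unit, and we may assume that it equals $1$. The matrix $A-J$ reduces to zero,
and it is nonzero since $m>1$. Taking its entry $b$ of least valuation, we
get
$$
A=J+bB,\qquad b\ne0,\quad \ov b=0,\quad B\in RS,\quad \ov B\ne0.
$$
The diagonal of $B$ is zero, so $\ov B\notin\F_qJ$. Fix $z\in X$ and perform
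one step of Gaussian elimination with the pivot $A_{z,z}=1$: define a matrix
$C$ over $R$ by
$$
C_{x,y}=\frac{A_{x,y}-A_{x,z}A_{z,y}}{b}
       =B_{x,y}-B_{x,z}-B_{z,y}-bB_{x,z}B_{z,y}.
$$
The columns of $C$ lie in the column space of $A$ and, unlike $Az$, vanish
at~$z$. Consequently $\rk(\ov C)\le\rk(C)\le m-1$. Moreover,
\begin{equation}\label{shift}
\ov Cy=\ov By-\ov Bz-\ov B_{z,y}\mathbf 1,\qquad y\in X.
\end{equation}

Apply Lemma~\ref{orbits} to $\ov B$ and the group of translations of $\F_q$,
whose orbits on $\F_q^X$ are the cosets of $\F_q\mathbf 1$. If the columns of
$\ov B$ lie in one coset, then $|X|\le q$, because they are pairwise
distinct. If they lie in different cosets, then the columns of $\ov C$ are
pairwise distinct by (\ref{shift}), and $|X|\le q^{m-1}$. Either estimate
suffices.
\end{proof}

For a commutative scheme we have $\rk(P)=m_P$, and Theorem~\ref{second} is
already proved: take $A=P$ and $L=\Q(P)$ with a valuation lying above $p$. In
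general we must enlarge the field without enlarging its residue field. That
this can be done is classical and goes back to Hasse
(see~\cite[\S14]{R75}); we recall the argument.

\begin{lemma}\label{split}
Let $F$ be a finite extension of $\Q_p$ and $\mathcal A$ a central simple
$F$-algebra of dimension $n^2$. Then $L\otimes_F\mathcal A\cong\Mat_n(L)$ for
some finite extension $L$ of $F$ with the same residue field as $F$.
\end{lemma}

\begin{proof}
The algebra $\mathcal A$ is a matrix algebra over a central division
$F$-algebra $D$, of dimension $d^2$ say, and it is enough to split $D$. We
use two textbook facts.
\begin{enumerate}
\item[(a)] A subfield of $D$ containing $F$ has degree at most $d$ over $F$,
and it splits $D$ if the degree equals $d$ \cite[\S7]{R75}.
\item[(b)] The valuation of $F$ extends to a discrete valuation of $D$, and
$ef=d^2$, where $e$ is the ramification index and $f$ is the dimension of the
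residue division ring $\ov D$ over the residue field $\ov F$
\cite[\S\S12--13]{R75}.
\end{enumerate}
Being finite, the division ring $\ov D$ is a field. So $\ov D=\ov F(\ov a)$
for some $a$ in the valuation ring of $D$, and $f\le|F(a):F|\le d$ by (a).
Hence $e\ge d$ by~(b). Let $L=F(\pi)$, where $\pi$ is a prime element of
$D$. Over $F$ this field has ramification index at least $e\ge d$ and degree
at most $d$. Thus it is totally ramified of degree $d$, and it splits $D$
by~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Put $K=\Q(P)$ and $n=n_P$. Then $P\in KS$, and the $K$-algebra $P(KS)$ is
central simple, since extending scalars to $\C$ turns it into
$P(\C S)\cong\Mat_n(\C)$. Let $F$ be the completion of $K$ at a prime ideal
above~$p$. Its residue field has $q_0\le p^{|K:\Q|}=q$ elements. By
Lemma~\ref{split} applied to $P(FS)$, there is a finite extension $L$ of $F$
with residue field $\F_{q_0}$ such that $P(LS)\cong\Mat_n(L)$.

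Let $E_{ij}\in P(LS)$ correspond to the matrix units. The $E_{ii}$ are
orthogonal idempotents with sum $P$, and they have equal ranks in $\Mat_X(L)$
because $E_{ii}=E_{ij}E_{jj}E_{ji}$. The rank of $P$ is the same over $K$,
$\C$ and $L$, so $\rk(E_{11})=\rk(P)/n=m_P$. Now Lemma~\ref{local} gives
\[
|X|\le1+q_0+\dots+q_0^{m_P-1}\le\frac{q^{m_P}-1}{q-1}.\qedhere
\]
\end{proof}

\section*{Appendix: Schemes and their algebras}

The material below is standard; see \cite{BI84,Z05}. An \emph{association
scheme}, or briefly a \emph{scheme}, consists of a finite set $X$ and a
partition $S$ of $X^2$ into nonempty \emph{basis relations}, subject to three
conditions: $\Delta\in S$; the transpose $s^*$ of each $s\in S$ lies in $S$;
and for $u,v,t\in S$ the \emph{intersection number}
$$
c_{u,v}^t=|\{z\in X:\ (x,z)\in u,\ (z,y)\in v\}|
$$
is the same for all $(x,y)\in t$. The \emph{order} of the scheme is $|X|$.
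The scheme is \emph{primitive} if $|X|\ge2$ and the only equivalence
relations on $X$ that are unions of basis relations are $\Delta$ and $X^2$.
\medskip

Let $A_s$ be the $\{0,1\}$-matrix with support $s\in S$. Each of its rows
contains $d_s=c_{s,s^*}^\Delta$ ones, and each of its columns contains
$d_{s^*}$ ones. The number $d_s$ is the \emph{valency} of $s$, and a scheme
with all valencies equal to $1$ is \emph{thin}. Since
$A_uA_v=\sum_tc_{u,v}^tA_t$, the span $FS$ of the matrices $A_s$ over a field
$F$ is an algebra, the \emph{adjacency algebra}. Its elements are the
matrices that are constant on every basis relation.
\medskip

The algebra $\Q S$ is semisimple. Hence $\C S$ is the direct sum of the
algebras $P(\C S)\cong\Mat_{n_P}(\C)$, where $P$ runs over the set $\prm$ of
its central primitive idempotents, and the entries of each $P$ are algebraic
numbers. The irreducible module belonging to $P$ has dimension $n_P$ and
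occurs in $\C^X$ with \emph{multiplicity} $m_P=\rk(P)/n_P$. The idempotent
$J/|X|$ is called \emph{principal}.

\end{document}
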